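\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\U}{\mathcal{U}}

\title{An exotic $\CP\#3\CPb$ from a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a minimal, symplectic, exotic $\CP\#3\CPb$ by rationally blowing down a single Wahl chain of symplectic spheres in the standard $\CP\#15\CPb$. The smallest exotic manifold previously obtained from a rational surface in this way was the $\CP\#4\CPb$ of Reyes and Urz\'ua. No computer search is involved. We split a rational surface as a symplectic sum of two ruled surfaces along a sphere, and we join the fibers tangent to that sphere by double covers of annuli.
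\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A smooth $4$-manifold is an exotic $\CP\#m\CPb$ if it has the homeomorphism type of $\CP\#m\CPb$ and a different diffeomorphism type. Park \cite{P05} discovered that such manifolds can be produced from a rational surface by the rational blowdown of \cite{FS97,P97}, which replaces a neighborhood of a Wahl chain of spheres by a rational homology ball. He obtained $m=7$. This was lowered to $m=6$ by Stipsicz and Szab\'o \cite{SS05}, and to $m=5$ by Park, Park and Shin \cite{PPS09a,PPS09b}. Other techniques give exotic manifolds with $m=3$ \cite{AP08,BK08}, with $m=2$ \cite{AP10}, and very recently with $m=1$ (see \cite{BH26} and the references there).

Baykur, Korkmaz and Simone \cite[Question 2]{BKS22} asked whether rational blowdowns of a \emph{standard} rational surface can reach $m<5$, and how small $m$ can be. Reyes and Urz\'ua \cite{RU22} reached $m=4$ through a large computer search among configurations of complex curves (see also \cite{MORSU}). To our knowledge no smaller value has appeared. We prove that $m=3$ occurs.

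\begin{theorem}\label{main}
The rational surface $\CP\#15\CPb$ has a symplectic form for which it contains a Wahl chain of symplectic spheres of type
$$\frac{37^2}{37\cdot 9-1}=[5,2,2,2,2,2,2,2,12,2,2,2]$$
whose rational blowdown is a minimal, symplectic, and exotic $\CP\#3\CPb$.
\end{theorem}

It is difficult to find such chains among complex curves. If a rational surface $W$ has $\ell$ Wahl singularities and $K_W$ is big, then
\begin{equation}\label{obstruction}
h^2(T_W)\geq \ell+2K_W^2-10
\end{equation}
by \cite[Theorem 4.1]{RU22}. For $m=3$ we need $K_W^2=6$, and so the curves must satisfy at least three more conditions than there are parameters.

We avoid this count by writing a rational surface as a symplectic sum $Z_1\#_{\Sigma}Z_2$ along a sphere. The sphere is a triple section of a ruling of $Z_1$, and a double section of a ruling of $Z_2$. A holomorphic identification of two spheres can be prescribed at only three points, but an area preserving one can be prescribed at any finite number of points. Hence fibers of the two rulings can be glued to each other in any pattern we like.

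Gluing transverse curves across a symplectic sum goes back to Gompf \cite{G95}; see \cite{A26} for a recent use. What makes our chain long enough is that we also use the six fibers which are \emph{tangent} to the sphere. The tool is Theorem \ref{double}, which can be summarized as follows.

\begin{theorem}\label{introdouble}
Suppose that two curves, each simply tangent to the summing sphere, are connected in the symplectic sum by an annulus made of transverse rational curves, whose self-intersections add up to $-n$. If $n=1$, then the two curves can be joined by an embedded symplectic annulus which double covers the given one. If $n=0$, then the same holds with exactly one positive double point.
\end{theorem}

Two known ideas lie behind this statement. Curves can be glued across a symplectic sum when their orders of contact match \cite{IP04}, and multiple covers can be perturbed to embedded curves using meromorphic normal sections \cite{LU06,MO15}. Our proof is an explicit formula, and it uses no gluing analysis.

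Section \ref{s2} gives a criterion for exoticness, and Section \ref{s3} proves Theorem \ref{introdouble}. The chain is built in Section \ref{s4}, and Theorem \ref{main} is proved in Section \ref{s5}. We do not determine the smallest $m$ in the question of \cite{BKS22}: the cases $m\leq 2$ are left open.

\tableofcontents

\section{Wahl chains and exotic $4$-manifolds}\label{s2}

Let $(X,\omega)$ be a closed symplectic $4$-manifold with canonical class $K_X$. We identify homology and cohomology by Poincar\'e duality. A transverse positive intersection of two symplectic branches can be made $\omega$-orthogonal by a small local isotopy \cite[Lemma 2.3]{G95}. We do this without comment before blowing up such a point, and before a rational blowdown.

\begin{definition}
Let $0<a<n$ be coprime, and let $\frac{n^2}{na-1}=[b_1,\ldots,b_s]$ be the Hirzebruch--Jung continued fraction. A \emph{symplectic Wahl chain} of this type is a union $C=C_1\cup\dots\cup C_s$ of embedded symplectic spheres with $C_i^2=-b_i$, such that consecutive spheres meet once, transversally and positively, and there are no other intersections.
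\end{definition}

A regular neighborhood $N$ of $C$ is simply-connected, and $\partial N$ is a lens space. The group $\pi_1(\partial N)\simeq\Z/n^2$ is generated by the meridian $\mu_1$ of $C_1$, and the meridian of $C_2$ is $\mu_2=\mu_1^{b_1}$ \cite{Mum61}. The lens space also bounds a rational homology ball $B$, with $\pi_1(\partial B)\to\pi_1(B)$ surjective. The \emph{rational blowdown} of $C$ is $Y=(X\setminus N)\cup B$.

By Symington \cite{Sy01}, we may take $N$ arbitrarily small and give $Y$ a symplectic form $\omega_Y$ which agrees with $\omega$ on $X\setminus N$. By Mayer--Vietoris,
\begin{equation}\label{perp}
H_2(Y,\Q)=H_2(X\setminus N,\Q)=\langle C_1,\ldots,C_s\rangle^{\perp}\subset H_2(X,\Q).
\end{equation}
This identification preserves intersection numbers, and the pairings with the canonical class and with the symplectic class.

In \cite{RU22} exoticness is deduced from the ampleness of a canonical class. Here that role is played by a surface of genus two.

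\begin{proposition}\label{criterion}
Let $X$ be a symplectic $\CP\#(m+s)\CPb$ with $2\leq m\leq 8$, and let $C\subset X$ be a symplectic Wahl chain of length $s$. Assume that $X\setminus C$ is simply-connected, and that it contains a closed embedded symplectic surface $\Phi$ of genus two with $\Phi^2=0$. Then:
\begin{enumerate}
\item the rational blowdown $Y$ of $C$ is an exotic $\CP\#m\CPb$;
\item any symplectic $(-1)$-sphere $\Gamma\subset Y$ satisfies $\Gamma\cdot\Phi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Seifert--Van Kampen theorem, $Y$ is simply-connected. By \eqref{perp} it has $b^+=1$ and $b^-=m$, and so $K_Y^2=9-m>0$. Its signature is not divisible by $8$, so its intersection form is odd. Thus $Y$ is homeomorphic to $\CP\#m\CPb$ \cite{F82}.

We take $N$ disjoint from $\Phi$. Then $\Phi$ is symplectic in $Y$, and $K_Y\cdot\Phi=2$ by adjunction. Consider the component of the cone $\{x^2>0\}$ which contains $[\omega_Y]$. The class $\Phi$ lies in its closure. As $K_Y^2>0$ and $K_Y\cdot\Phi>0$, the class $K_Y$ lies in this component too, and so $K_Y\cdot[\omega_Y]>0$.

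We conclude as in \cite{P05}. For $2\leq m\leq 9$, the symplectic structure of $\CP\#m\CPb$ is unique up to diffeomorphism and deformation \cite{LL95}. When $K^2>0$, the number $K\cdot[\omega]$ cannot vanish along a deformation, and it is negative on a del Pezzo surface. Hence $Y$ is not diffeomorphic to $\CP\#m\CPb$.

For (2), let $k=\Gamma\cdot\Phi$, and choose a compatible almost complex structure $J$ which makes $\Phi$ holomorphic. The class of a symplectic $(-1)$-sphere is represented by a possibly reducible $J$-holomorphic curve \cite{M90}. Since $\Phi^2=0$, positivity of intersections gives $k\geq 0$. We have
$$(K_Y-\Gamma)^2=K_Y^2+1\geq 2,\qquad (\Phi+k\Gamma)^2=k^2,\qquad (K_Y-\Gamma)\cdot(\Phi+k\Gamma)=2-k.$$
As $b^+=1$, we obtain $(2-k)^2\geq 2k^2$. This is false for $k\geq 1$, so $k=0$.
\end{proof}

\section{Tangent curves in symplectic sums}\label{s3}

For $j=1,2$, let $Z_j$ be a nonsingular projective surface, and let $\Sigma_j\subset Z_j$ be a nonsingular rational curve. Assume that $\Sigma_1^2=-\Sigma_2^2\neq 0$. We fix K\"ahler classes $[\omega_j]$ which give $\Sigma_1$ and $\Sigma_2$ the same area.

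\begin{definition}
A \emph{piece} is a nonsingular rational curve in $Z_j$, different from $\Sigma_j$, whose intersections with $\Sigma_j$ are transverse or simply tangent. These intersection points are its \emph{ends}. Given finitely many pieces, no two of them with a common end, a \emph{matching} is a bijection between their ends in $\Sigma_1$ and their ends in $\Sigma_2$.
\end{definition}

We first put the symplectic sum \cite{G95,MW94} in a form adapted to a given matching.

\begin{lemma}\label{charts}
For any matching there are a symplectic sum $(Z,\omega)$ of $Z_1$ and $Z_2$ along $\Sigma_1$ and $\Sigma_2$, and a hypersurface $P\subset Z$, with the following properties.
\begin{enumerate}
\item $Z\setminus P=(Z_1\setminus\Sigma_1)\sqcup(Z_2\setminus\Sigma_2)$. On $Z_j\setminus\Sigma_j$, the form $\omega$ is the restriction of a K\"ahler form of $Z_j$ in the class $[\omega_j]$.
\item Each matched pair of ends has a chart with coordinates $(z,t,\theta)$, where $z\in\C$ and $t\in\mathbb{R}$ are small and $\theta\in\mathbb{R}/2\pi\Z$. In it $P=\{t=0\}$ and
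$$\omega=\tfrac{i}{2}\,dz\wedge d\bar z+dt\wedge d\theta.$$
The chart meets only the two matched pieces. The piece on the side $t>0$ is $\{z=0\}$ if its end is transverse, and $\{\kappa z^2=\sqrt{2t}\,e^{i\theta}\}$, for some $\kappa>0$, if its end is tangent. The same description holds on the other side after replacing $(t,\theta)$ by $(-t,-\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each end choose holomorphic coordinates $(z,y)$ in which $\Sigma_j=\{y=0\}$, and the piece is $\{z=0\}$ or $\{y=z^2\}$. After subtracting a pluriharmonic function, a local K\"ahler potential $\varphi$ vanishes at the origin and satisfies $\varphi\geq 2c(|z|^2+|y|^2)$ for some $c>0$. Replace $\varphi$ by a regularized maximum of $\varphi$ and $c(|z|^2+|y|^2)+\eta$, with $\eta>0$ small. This changes the K\"ahler form only near the end, and it keeps its class. After rescaling the coordinates, the form is standard near the origin, and the piece is $\{z=0\}$ or $\{y=\kappa z^2\}$.

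By Moser's theorem, we can identify $\Sigma_1$ and $\Sigma_2$ with a single sphere $(\Sigma,\sigma)$, preserving the area forms and the coordinates $z$ near matched ends. Let $P\to\Sigma$ be the unit normal bundle of $\Sigma_2$. Choose a connection form $\alpha$ which equals $d\theta$ in trivializations near the ends. Give $P\times(-\delta,\delta)$ the symplectic form $\sigma+d(t\alpha)$.

Collapsing the circles of $P\times\{0\}$ turns the halves $t\geq 0$ and $t\leq 0$ into symplectic disk bundles over $\Sigma$, of degrees $\Sigma_2^2$ and $\Sigma_1^2$. Near the ends they are standard, with fiber coordinates $y=\sqrt{2t}\,e^{i\theta}$ and $y=\sqrt{-2t}\,e^{-i\theta}$ respectively. For small $\delta$, the symplectic neighborhood theorem identifies them with neighborhoods of $\Sigma_2$ and $\Sigma_1$. The identifications can be taken to be the identity in the coordinates $(z,y)$ near the ends, because the forms already agree there and the Moser vector field vanishes. We glue $Z_1\setminus\Sigma_1$, $P\times(-\delta,\delta)$ and $Z_2\setminus\Sigma_2$ to obtain $Z$.
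\end{proof}

Collapsing the circles of $P$ defines a map $q\colon Z\to Z_1\cup_\Sigma Z_2$. We write classes in $H_2(Z_1\cup_\Sigma Z_2,\Q)$ as pairs $(x_1,x_2)$ with $x_j\in H_2(Z_j,\Q)$, modulo multiples of $(\Sigma_1,-\Sigma_2)$.

\begin{lemma}\label{homology}
The map $q_*$ identifies $H_2(Z,\Q)$ with the space of classes $x=(x_1,x_2)$ such that $x_1\cdot\Sigma_1=x_2\cdot\Sigma_2$. Moreover,
$$x\cdot x'=\sum_{j}x_j\cdot x'_j,\qquad K_Z\cdot x=\sum_j(K_{Z_j}+\Sigma_j)\cdot x_j,\qquad \omega(x)=\sum_j\omega_j(x_j).$$
\end{lemma}

\begin{proof}
As $P$ is a rational homology sphere, we have $H_2(Z,\Q)=\Sigma_1^\perp\oplus\Sigma_2^\perp$. The formulas are clear for pairs in this space. A pair with $x_1\cdot\Sigma_1=x_2\cdot\Sigma_2$ is equivalent to exactly one pair in $\Sigma_1^\perp\oplus\Sigma_2^\perp$. Finally, the three right-hand sides do not change when we add a multiple of $(\Sigma_1,-\Sigma_2)$.
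\end{proof}

Away from their ends, pieces are symplectic surfaces in $Z\setminus P$. If two transverse ends are matched, then the two pieces fit together along the symplectic cylinder $\{z=0\}$. We now deal with tangent ends.

\begin{definition}
A \emph{bridge} $T\,[A_1\cdots A_k]\,T'$, where $k\geq 1$, is a sequence of pairwise disjoint pieces such that:
\begin{itemize}
\item each $A_i$ has exactly two ends, both transverse;
\item the second end of $A_i$ is matched with the first end of $A_{i+1}$;
\item the first end of $A_1$ is matched with a tangent end of $T$, and the second end of $A_k$ is matched with a tangent end of $T'$.
\end{itemize}
Its \emph{weight} is $n=-\sum_i A_i^2$. Its \emph{axis} is the compact symplectic annulus $A\subset Z$ formed by the $A_i$. Note that $\partial A\subset P$.
\end{definition}

\begin{theorem}\label{double}
Consider a bridge of weight $n\in\{0,1\}$, and let $\U$ be any neighborhood of its axis. Then we can remove from $T$ and $T'$ punctured disks around the two tangent ends, contained in $\U$, and smoothly attach in their place a symplectic annulus contained in $\U$. If $n=1$, then the resulting surface is embedded. If $n=0$, then it is immersed with exactly one double point, which is transverse and positive. Its image under $q$ represents $T+2(A_1+\dots+A_k)+T'$.
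\end{theorem}

\begin{proof}
Let $(z,t,\theta)$ and $(z',t',\theta')$ be the charts at the two tangent ends, with signs chosen so that $T$ lies in $t>0$ and $T'$ lies in $t'>0$.

\emph{Step 1: straightening the tangent ends.} The curve $T$ is parametrized by
\begin{equation}\label{end}
(t,\phi)\mapsto (z,t,\theta)=\big(r(t)e^{i\phi},\,t,\,2\phi\big),
\end{equation}
where $r(t)=\kappa^{-1/2}(2t)^{1/4}$. For any positive function $r$, the map \eqref{end} is an embedding, and it pulls back $\omega$ to $(2+r\,\frac{dr}{dt})\,dt\wedge d\phi$. So it is symplectic whenever $r$ is nondecreasing.

Fix $t_0>0$ so small that the region $\{0\leq t\leq t_0,\ |z|\leq r(t_0)\}$ lies in $\U$. For small $\epsilon>0$, replace $r$ on $[0,t_0]$ by a smooth nondecreasing function which equals $\epsilon$ near $0$, and equals $r$ near $t_0$. Do the same for $T'$. The two surfaces now reach $P$ along the circles
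\begin{equation}\label{knots}
z^2=\epsilon^2e^{i\theta}\qquad\text{and}\qquad z'^2=\epsilon^2e^{i\theta'}.
\end{equation}

\emph{Step 2: coordinates around the axis.} Write $A=[0,1]\times S^1$, with positively oriented coordinates $(u,\psi)$ such that $(u,\psi)=(-t,-\theta)$ near $u=0$, and $(u,\psi)=(1+t',\theta')$ near $u=1$. Extend the normal frame $\partial_z$ from $u=0$ to a nowhere vanishing normal field $\nu$ along $A$.

The normal frames given by the charts extend over the ends of each $A_i$, and they agree at matched ends. Hence $\nu$ winds $\sum_iA_i^2=-n$ times with respect to $\partial_{z'}$, as we go once positively around the last end of $A_k$. The holomorphic coordinate of $A_k$ at that end is $\sqrt{-2t'}\,e^{-i\theta'}$. So we may assume that $\nu=e^{in\theta'}\partial_{z'}$ near $u=1$.

Therefore $A$ has a smooth tubular neighborhood, with positively oriented coordinates $(u,\psi,w)$, such that $z=w$ near $u=0$ and $z'=we^{in\psi}$ near $u=1$. These coordinates do not depend on $\epsilon$. The circles \eqref{knots} become
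\begin{equation}\label{knots2}
w^2=\epsilon^2e^{-i\psi}\ \text{ at } u=0,\qquad\qquad w^2=\epsilon^2e^{i(1-2n)\psi}\ \text{ at } u=1.
\end{equation}

\emph{Step 3: the double cover.} Let $h\colon[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$, with $h(\frac12)=\frac12$ and $h'(\frac12)>0$. Define
$$g(u,\phi)=\begin{cases} e^{-i\phi} & \text{if } n=1,\\ (1-h(u))\,e^{-i\phi}+h(u)\,e^{i\phi} & \text{if } n=0,\end{cases}$$
and consider the immersed annulus
$$(u,\phi)\mapsto (u,\psi,w)=\big(u,\,2\phi,\,\epsilon\, g(u,\phi)\big).$$
By \eqref{knots2}, it continues the two surfaces of Step 1 smoothly. As $\epsilon\to 0$, it converges in the $C^1$ topology to an unramified double cover of $A$. So for small $\epsilon$ it is symplectic, it lies in $\U$, and it meets those two surfaces only along its boundary. Shrinking $w$ to $0$ and undoing the change of $r$ gives the claim about the image under $q$.

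Since $g(u,\phi+\pi)=-g(u,\phi)$, the two sheets of the annulus are locally the graphs of $\pm\epsilon g$ over $A$. They meet exactly where $g=0$. If $n=1$, this never happens. If $n=0$, then
$$g=\cos\phi+i(2h(u)-1)\sin\phi$$
vanishes only at $(\frac12,\pm\frac{\pi}{2})$, which gives one double point. At $(\frac12,\frac\pi2)$ we have $\partial_ug=2ih'(\frac12)$ and $\partial_\phi g=-1$. This is a positive real basis of $\C$, so the double point is transverse and positive.
\end{proof}

\begin{remark}
The holomorphic models for the two annuli are the curves $w^2=\epsilon^2/x$ and $w^2=\epsilon^2(x+1)^2/x$ in $\C^*\times\C$. Each tangent curve provides one pole for the normal coordinate $w$. When $n=1$, the two poles exactly compensate the degree $-2$ of the pulled back normal bundle.
\end{remark}

\section{A Wahl chain in $\CP\#15\CPb$}\label{s4}

\subsection*{The surface $Z_1$}
Let $f\colon\PP^1_\C\to\PP^1_\C$ be a map of degree $3$ with four simple critical points. Its graph $\Sigma_1\subset\PP^1_\C\times\PP^1_\C$ has self-intersection $6$, and it is a triple section of the second projection. Let $F$ be the class of a fiber of this projection. Choose two general fibers, and on each of them blow up one of its three points in $\Sigma_1$. We call the resulting surface $Z_1$, and the exceptional classes $E_1,E_2$. We keep the name $\Sigma_1$ for the proper transform, so $\Sigma_1^2=4$. The pieces in $Z_1$ are:
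\begin{itemize}
\item the fibers $T_1,T_2,T_3,T_4$ over the critical values of $f$, each with one tangent end and one transverse end;
\item the proper transforms $A_1=F-E_1$ and $A_2=F-E_2$ of the two chosen fibers, which are $(-1)$-curves with two transverse ends;
\item two general fibers $F_1,F_2$, each with three transverse ends;
\item two general fibers $M_1,M_2$ of the first projection, each with one transverse end.
\end{itemize}

\subsection*{The surface $Z_2$}
Let $\Sigma_2\subset\PP^2_\C$ be a nonsingular conic, and blow up a point outside of it. We obtain a ruled surface, in which $\Sigma_2$ is a double section and the exceptional curve $S$ is a section disjoint from $\Sigma_2$. Let $L$ be the class of a fiber. Choose a general point of $\Sigma_2$, and blow up eight times over it, always at a point of the proper transform of $\Sigma_2$. We call the resulting surface $Z_2$, its ruling $p\colon Z_2\to\PP^1_\C$, and the total exceptional classes $E_3,\ldots,E_{10}$. Now $\Sigma_2^2=-4$. The only singular fiber of $p$ is a reduced chain $H_0+H_1+\dots+H_8$, where
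$$H_0=L-E_3,\qquad H_i=E_{i+2}-E_{i+3}\quad(1\leq i\leq 7),\qquad H_8=E_{10}.$$
The $(-2)$-curves $H_1,\ldots,H_7$ are disjoint from $\Sigma_2$. The pieces in $Z_2$ are:
\begin{itemize}
\item the two fibers $U_1,U_2$ tangent to $\Sigma_2$, each with one tangent end;
\item the $(-1)$-curves $H_0,H_8$, each with one transverse end;
\item eight general fibers $L_1,\ldots,L_8$, each with two transverse ends.
\end{itemize}

\subsection*{The sum}
Put $\rho=10^{-3}$. We choose the K\"ahler classes so that
\begin{equation}\label{areas}
\omega_1(F)=1,\qquad \omega_1(E_1)=\omega_1(E_2)=\tfrac{9}{10},\qquad \omega_2(L)=\rho.
\end{equation}
To do so, start with classes which satisfy \eqref{areas} and are positive on all components of fibers of the two rulings. Then add large real multiples of $F$ and $L$. This keeps \eqref{areas}, makes both classes K\"ahler, and allows us to equalize the areas of $\Sigma_1$ and $\Sigma_2$. Note that $0<\omega_2(E_i)<\rho$ for $i\geq 3$. The values \eqref{areas} matter only in the proof of minimality.

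There are $20$ ends on each side, and we match them as in the following box. A dash matches two transverse ends, and brackets indicate bridges.

\begin{framed}
\vspace{-0.3cm}
\begin{align*}
V&:\quad U_1\,[A_1\,L_1]\,T_1 - H_0\\
V'&:\quad H_8 - T_2\,[L_2]\,T_3 - L_3 - T_4\,[L_4\,A_2]\,U_2\\
\Phi&:\quad F_1 - L_i - F_2\qquad\text{for } i=5,6,7\\
R&:\quad M_1 - L_8 - M_2
\end{align*}
\end{framed}

Every end is used exactly once. Let $(Z,\omega)$ be the symplectic sum given by Lemma \ref{charts}.

\begin{proposition}\label{rational}
The manifold $Z$ is diffeomorphic to $\CP\#11\CPb$.
\end{proposition}

\begin{proof}
The surfaces $Z_1,Z_2$ are simply-connected, and the spheres $M_1,H_8$ meet $\Sigma_1,\Sigma_2$ transversally once. Thus both $Z_j\setminus\Sigma_j$ are simply-connected, and so is $Z$. Its Euler characteristic is $6+12-4=14$.

The last row in the box is an embedded symplectic sphere $R$, and $R^2=0$ by Lemma \ref{homology}. By McDuff \cite{M90}, a closed symplectic $4$-manifold which contains such a sphere is a blow-up of a symplectic $S^2$-bundle over a surface. The base must be a sphere, and the Euler characteristic determines the number of blow-ups.
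\end{proof}

The third row is an embedded symplectic surface $\Phi$ made of two pairs of pants and three annuli, so it has genus two.

The first two rows contain three bridges. The bridges $U_1\,[A_1\,L_1]\,T_1$ and $T_4\,[L_4\,A_2]\,U_2$ have weight $1$, and $T_2\,[L_2]\,T_3$ has weight $0$. Fix small closed disks in the base of $p$, centered at the images of $U_1,U_2,L_1,L_2,L_3,L_4$, which are disjoint from each other and from the image of $H_0$. We apply Theorem \ref{double} to the three bridges, using disjoint neighborhoods $\U$ which are so small that:
\begin{itemize}
\item they miss $\Phi$, the curves $H_1,\ldots,H_7$, and all pieces of the first two rows which are not in the corresponding bridge;
\item their parts in $Z_2\setminus\Sigma_2$ lie over the interiors of the six disks, and they miss $S$ over the disk of $U_1$.
\end{itemize}
We obtain two closed symplectic surfaces $V$ and $V'$. Each of them is a string of annuli closed off by two disks, and so it is a sphere.

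To write down homology classes we use Lemma \ref{homology}. We have $\Phi=(2F,3L)$, and we define
$$e_i=(F-E_i,\,L)\quad(i=1,2),\qquad\qquad e_i=(F,\,L+E_i)\quad(3\leq i\leq 10).$$
Then
\begin{equation}\label{lattice}
e_i\cdot e_j=-\delta_{ij},\qquad \Phi^2=\Phi\cdot e_i=0,\qquad K_Z\cdot e_i=1,\qquad K_Z\cdot\Phi=2.
\end{equation}

\begin{proposition}\label{configuration}
The symplectic spheres $V,H_1,\ldots,H_7,V'$ form a chain in $Z\setminus\Phi$, with transverse and positive intersections. All of them are embedded except for $V'$, which has one transverse positive double point. Their classes are
\begin{equation}\label{classes}
V=2e_1-e_3+\Phi,\qquad H_i=e_{i+2}-e_{i+3},\qquad V'=2e_2+e_{10}+\Phi.
\end{equation}
In particular $V^2=V'^2=-5$.
\end{proposition}

\begin{proof}
Apart from $H_0$ and $H_8$, the pieces in the first three rows lie in distinct fibers. So the only intersections between different surfaces are the points $H_i\cap H_{i+1}$ for $0\leq i\leq 7$. The claim about double points is Theorem \ref{double}. Counting twice the pieces in brackets, we find
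$$V=(3F-2E_1,\,4L-E_3),\qquad V'=(5F-2E_2,\,6L+E_{10}),$$
which is \eqref{classes}.
\end{proof}

As a check, $K_Z\cdot V=3$ and $K_Z\cdot V'=5$. These are the values required by adjunction for an embedded sphere and for a sphere with one positive double point.

We now blow up the double point of $V'$. Then we select one of its two branches, and we blow up three more times, always at the intersection of that branch with the last exceptional sphere. Let
$$X=Z\#4\CPb\simeq\CP\#15\CPb$$
be the result, and let $G_1,\ldots,G_4$ be the total exceptional classes. We take the blow-ups small, so that they miss $\Phi$ and $0<\omega(G_i)<\rho$. In $X$ we have the embedded symplectic spheres
\begin{gather*}
C_1=V,\qquad C_{i+1}=H_i\quad(1\leq i\leq 7),\qquad C_9=V'-2G_1-G_2-G_3-G_4,\\
C_{10}=G_1-G_2,\qquad C_{11}=G_2-G_3,\qquad C_{12}=G_3-G_4.
\end{gather*}
The sphere $C_9$ meets $C_{10}$ through the branch that was not selected, it is disjoint from $C_{11}$ and $C_{12}$, and $C_9^2=-5-4-3=-12$. Therefore $C=C_1\cup\dots\cup C_{12}$ is a chain of type
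$$[5,2,2,2,2,2,2,2,12,2,2,2]=\frac{1369}{332}=\frac{37^2}{37\cdot9-1}.$$
It is a symplectic Wahl chain, and it is disjoint from $\Phi$.

\section{Exotic $\CP\#3\CPb$}\label{s5}

Let $Y$ be the rational blowdown of $C\subset X$. For the fundamental group we compare meridians, as in \cite{PPS09b}. The decisive relation comes from the tangent fiber $U_1$.

\begin{proposition}\label{pi1}
The complement $X\setminus C$ is simply-connected.
\end{proposition}

\begin{proof}
As $X$ is simply-connected, the group $\pi_1(X\setminus C)$ is normally generated by the meridian $\mu_1$ of $C_1$. This element satisfies $\mu_1^{1369}=1$, and we must show that it is trivial.

Let $D=V\cup H_1\cup\dots\cup H_7\cup V'$. Smoothly, $Z\setminus D$ is an open subset of $X\setminus C$. Let $\Omega\subset\PP^1_\C$ be the complement of the point $p(H_0)$ and of the interiors of the six disks fixed in Section \ref{s4}. Then
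$$Q=p^{-1}(\Omega)\setminus\Sigma_2$$
is contained in $Z\setminus D$. It is a fiber bundle over the connected surface $\Omega$, and its fiber is a twice punctured sphere. Let $\gamma$ be a generator of the fundamental group of a fiber. Up to inversion, its free homotopy class in $Q$ does not depend on the fiber.

Near the point $H_0\cap H_1=C_1\cap C_2$, the map $p$ is $(\xi,\eta)\mapsto\xi\eta$ in suitable coordinates. In a nearby fiber, the circle $|\xi|=|\eta|$ separates the two points of $\Sigma_2$, and so it represents $\gamma^{\pm1}$. This circle lies in the boundary of a neighborhood of $C$, where it represents $(\mu_2\mu_1^{-1})^{\pm1}$. As $\mu_2=\mu_1^5$, the loop $\gamma$ is conjugate to $\mu_1^{\pm4}$.

Let $\Delta$ be the disk centered at $p(U_1)$. The disk $S\cap p^{-1}(\Delta)$ meets $D$ only at the point $S\cap U_1\in V$, and it does so transversally. Hence its boundary $\lambda\subset Q$ is a meridian of $C_1$, and $\lambda^{1369}=1$. Take the base point on $\lambda$, and take $\gamma$ in the fiber through it. The double cover $\Sigma_2\to\PP^1_\C$ is branched at $p(U_1)$, so the monodromy of $Q$ along $\partial\Delta$ interchanges the two punctures of the fiber. It preserves the orientation of the fiber, and so
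$$\lambda\gamma\lambda^{-1}=\gamma^{-1}.$$
Since $1369$ is odd, we get $\gamma=\lambda^{1369}\gamma\lambda^{-1369}=\gamma^{-1}$. Thus $\mu_1^8=1$, and therefore $\mu_1=1$.
\end{proof}

\begin{proposition}\label{minimal}
The symplectic manifold $Y$ is minimal.
\end{proposition}

\begin{proof}
Suppose that $\Gamma\subset Y$ is a symplectic $(-1)$-sphere. By \eqref{perp}, we regard its class as an element of $H_2(X,\Q)$ which is orthogonal to all the $C_i$. By Propositions \ref{criterion} and \ref{pi1}, it is also orthogonal to $\Phi$. The space $\Phi^\perp$ has dimension $15$, so by \eqref{lattice} it has the basis $\Phi,e_1,\ldots,e_{10},G_1,\ldots,G_4$. As $\Gamma$ is orthogonal to $C_{10},C_{11},C_{12}$, the four $G_i$ have the same coefficient in $\Gamma$. We write
$$\Gamma=c\,\Phi+\sum_{i=1}^{10}c_ie_i+d\,(G_1+G_2+G_3+G_4).$$

By \eqref{classes}, we have
$$C_1+\dots+C_9=2e_1+2e_2+2\Phi-2G_1-G_2-G_3-G_4.$$
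The equations $\Gamma^2=-1$, $K_X\cdot\Gamma=-1$ and $\Gamma\cdot(C_1+\dots+C_9)=0$ now read
\begin{equation}\label{three}
\sum_ic_i^2+4d^2=1,\qquad 2c+\sum_ic_i=4d-1,\qquad c_1+c_2=\tfrac52\,d.
\end{equation}
In particular $|c_i|\leq 1$, $|d|\leq\frac12$, and $|c|\leq 7$.

By \eqref{areas} and Lemma \ref{homology}, we have $\omega(\Phi)=2+3\rho$, $\omega(e_1)=\omega(e_2)=\frac1{10}+\rho$, and $1<\omega(e_i)<1+2\rho$ for $i\geq3$. Together with \eqref{three} and $\omega(G_i)<\rho$, this gives
$$\omega(\Gamma)\leq 2c+\sum_ic_i-\tfrac{9}{10}(c_1+c_2)+43\rho=-1+\tfrac74\,d+43\rho\leq-\tfrac18+43\rho<0.$$
This is impossible for a symplectic sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{s4}, the symplectic manifold $X\simeq\CP\#15\CPb$ contains the Wahl chain $C$ of length $12$, and a symplectic surface $\Phi$ of genus two and square zero disjoint from it. By Proposition \ref{pi1}, we can apply Proposition \ref{criterion} with $m=3$. Hence $Y$ is a symplectic exotic $\CP\#3\CPb$. It is minimal by Proposition \ref{minimal}.
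\end{proof}

We do not know whether $Y$ is diffeomorphic to any of the examples in \cite{AP08,BK08}, or whether it has a complex structure. Our matching uses an identification of $\Sigma_1$ with $\Sigma_2$ which is not required to be holomorphic, and this suggests the following question.

\begin{question}
Can the classes $C_1,\ldots,C_{12}$ be represented by a chain of nonsingular rational curves, for some complex structure on $X$ with canonical class $K_X$?
\end{question}

If they can, and if the surface $W$ obtained by contracting the chain has $K_W$ big, then $h^2(T_W)\geq 3$ by \eqref{obstruction}.

\end{document}
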